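\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{hypothesis}{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hh}{\mathcal{H}^1}
\newcommand{\Gc}{\mathcal{G}_c}

\title{The Small Horizon Limit of Peridynamics\\ from a Chain Rule for Bonds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Lipton's theorem that antiplane peridynamic evolutions with softening bonds converge, as the horizon vanishes, to a brittle fracture evolution. The limit has bounded Griffith energy, obeys an energy inequality, and solves the wave equation. The proof rests on one elementary inequality for a single bond, which is an approximate chain rule. Its limit yields at once the $SBV$ regularity of the displacement, the sharp lower bound on the energy, and the limit of the bond forces. No $\Gamma$-convergence theorem and no compactness or semicontinuity theorem in $SBV$ is used. The three hypotheses on the crack set under which the wave equation was originally derived are not needed.
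\end{abstract}

\section{Introduction}

In the peridynamic theory of Silling \cite{Silling}, material points interact through bonds no longer than a horizon $\epsilon$. Bond forces depend on differences of displacements, so one equation of motion governs both the intact and the cracked material. Lipton \cite{Lipton14} showed that when the bonds soften at large stretch, the evolutions converge as $\epsilon\to0$ to an evolution with the elastic and surface energies of brittle fracture. Here we prove this result by a direct argument and under fewer hypotheses.

The setting is antiplane shear of a bounded convex domain $D\subset\R^2$. Displacements belong to the space $L^2_0(D)$ of functions in $L^2(\R^2)$ that vanish outside $D$. The influence function $J\ge0$ is bounded and measurable, vanishes outside $[0,1]$, and is not almost everywhere zero. The potential $f:[0,\infty)\to[0,\infty)$ is smooth and concave, hence nondecreasing, with
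\[
f(0)=0,\qquad f'(0)>0,\qquad \lim_{r\to\infty}f(r)=f_\infty<\infty .
\]
For $0<\epsilon\le1$ and the bond joining $x$ to $x+\epsilon\xi$, $0<|\xi|\le1$, we write
\[
e=\frac{\xi}{|\xi|},\quad h=\epsilon|\xi|,\quad \eta=u(x+\epsilon\xi)-u(x),\quad r=\frac{\eta^2}{h},\quad \partial^\epsilon u=\frac{\eta}{h}.
\]
Bonds are weighted by the finite measure $dm=|\xi|J(|\xi|)\,d\xi$, and double integrals are over $(x,\xi)\in\R^2\times\R^2$. The potential energy is
\begin{equation}\label{PD}
PD^\epsilon(u)=\frac1\epsilon\iint J(|\xi|)f(r)\,dx\,d\xi=\iint\frac{f(r)}{h}\,dx\,dm .
\end{equation}
The force in a bond is proportional to its \emph{effective strain}
\[
g^\epsilon[u]=\theta(r)\,\partial^\epsilon u,\qquad \theta(r)=\frac{f'(r)}{f'(0)}\in[0,1].
\]
With density $\rho>0$ and body force $b$, the equation of motion $\rho u^\epsilon_{tt}=-\nabla PD^\epsilon(u^\epsilon)+b$ of \cite{Lipton14} reads
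\begin{equation}\label{motion}
\rho\int_D u^\epsilon_{tt}\varphi\,dx+2f'(0)\iint g^\epsilon[u^\epsilon]\,\partial^\epsilon\varphi\,dx\,dm=\int_D b\varphi\,dx,\qquad\varphi\in L^2_0(D).
\end{equation}

The proof in \cite{Lipton14} has two parts. Compactness and the bounds on the energy are taken from the theory of Gobbino \cite{Gobbino} and Gobbino and Mora \cite{GobbinoMora}. There the lower bound is obtained by slicing to one dimension, solving a discrete minimization problem, constructing piecewise affine approximations, and applying Ambrosio's semicontinuity theorem. The limit of the forces is then found by a separate argument under three further hypotheses: the crack is closed, it coincides with the set on which unstable neighborhoods concentrate, and all bonds away from these neighborhoods are subcritical.

We replace the lower bound and the analysis of the forces by a single observation. For $\phi(s)=\exp(ins)$, the defect
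\[
\partial^\epsilon\phi(u)-\phi'(u)\,g^\epsilon[u]
\]
is bounded, as $\epsilon\to0$, by the energy of the softened bonds times a constant \emph{independent of $n$}. In the limit we compare this with the chain rule in $BV$. Sending $n\to\infty$ identifies the limit of the effective strains and excludes a Cantor part. Matching $n$ to the height of a jump gives the surface energy with its sharp constant. The results are stated in sections \ref{sec:evol} and \ref{sec:limit} and proved in section \ref{sec:proofs}.

The idea of recognizing $SBV$ functions by a defect in the chain rule comes from the proofs of the $SBV$ compactness theorem by Ambrosio \cite{Ambrosio95} and by Alberti and Mantegazza \cite{AM}. Our contribution is to apply it to finite differences, with the bond force in place of the gradient. Splitting a concave potential along its tangent line, as in \eqref{split}, is familiar from image restoration \cite{GemanReynolds}. Lemma \ref{upper} and its proof follow \cite{Gobbino,GobbinoMora}. Lemma \ref{compact} is a version of their compactness theorem, proved by an averaging of translations that is standard for nonlocal energies; compare \cite{Ponce}.

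Among related work, the vector valued model is treated in \cite{Lipton16}, again with hypotheses on the crack set for the wave equation. Lipton and Jha \cite{LiptonJha} obtain the wave equation on the cracked domain when the geometry of the crack is prescribed. Recent extensions of the static theory \cite{ADKT,BDSTV} proceed by slicing or build on Gobbino's theorem.

\section{Peridynamic evolution}\label{sec:evol}

We first describe the initial data and the fracture energy, and then state the energy balance at fixed horizon.

\subsection{Initial conditions}

The derivative of $u\in BV(\R^2)$ is the sum of three mutually singular measures,
\[
Du=\nabla u\,dx+D^cu+(u^+-u^-)\,\nu\,\Hh\lfloor S_u .
\]
Here $\nabla u$ is the approximate gradient and $D^cu$ is the Cantor part. The jump set $S_u$ is countably rectifiable, with normal $\nu$ and traces $u^+\ne u^-$ at $\Hh$-almost every point. The function is in $SBV(\R^2)$ when $D^cu=0$. For such $u$ vanishing outside $D$, the energy of linear elastic fracture mechanics is
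\[
LEFM(u)=\mu\int_D|\nabla u|^2\,dx+\Gc\,\Hh(S_u),
\]
where
\begin{equation}\label{calibrate}
\mu=\pi f'(0)I,\qquad \Gc=4f_\infty I,\qquad I=\int_0^1s^2J(s)\,ds .
\end{equation}
The set $S_u$ includes any part of $\partial D$ along which the body has detached from its support. Remarks \ref{rem:constant} and \ref{rem:boundary} compare $\Gc$ and this convention with \cite{Lipton14}. The constants come from the following identities for $p\in\R^2$, which are immediate in polar coordinates:
\begin{equation}\label{moments}
f'(0)\int(e\cdot p)^2\,dm=\mu|p|^2,\qquad f_\infty\int|e\cdot p|\,dm=\Gc|p| .
\end{equation}

\begin{definition}
A pair $u_0,v_0\in L^2_0(D)$ is called \emph{LEFM initial data} if $u_0\in SBV(\R^2)$ and $LEFM(u_0)<\infty$.
\end{definition}

This includes the data of \cite{Lipton14}. Indeed $\partial D$ is Lipschitz, so the zero extension of a function in $SBV(D)$ lies in $SBV(\R^2)$, and its jump set is longer by at most $\Hh(\partial D)$ \cite[Corollary 3.89]{AFP}.

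\subsection{Energy balance}

Fix LEFM initial data and $b\in C^1([0,T];L^2(D))$. A \emph{peridynamic evolution} is any solution $u^\epsilon\in C^2([0,T];L^2_0(D))$ of \eqref{motion} with $u^\epsilon(0)=u_0$ and $u^\epsilon_t(0)=v_0$. Well posedness at fixed $\epsilon$ is discussed in \cite{Lipton14} and plays no role below. We write $\|\cdot\|$ for the norm of $L^2(D)$.

\begin{theorem}[\textbf{Energy balance and uniform bound}]\label{balance}
The energy $\mathcal E^\epsilon(t)=\frac\rho2\|u^\epsilon_t(t)\|^2+PD^\epsilon(u^\epsilon(t))$ of a peridynamic evolution satisfies
\begin{equation}\label{bal}
\mathcal E^\epsilon(t)=\mathcal E^\epsilon(0)+\int_0^t\!\int_D b\,u^\epsilon_t\,dx\,d\tau,\qquad
\mathcal E^\epsilon(0)\le\frac\rho2\|v_0\|^2+LEFM(u_0).
\end{equation}
Moreover $\mathcal E^\epsilon(t)\le C$ on $[0,T]$, with $C$ depending only on $T$ and the data.
\end{theorem}

\section{The small horizon limit}\label{sec:limit}

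Let $\epsilon_k\to0$ and let $u^k=u^{\epsilon_k}$ be peridynamic evolutions with the fixed data. We identify a limit $u^0$ that
\begin{itemize}
\item has bounded elastic and surface energy,
\item satisfies an energy inequality at every time, and
\item solves the wave equation.
\end{itemize}

\subsection{Convergence to a brittle fracture evolution}

As in \cite{Lipton14}, we begin with bounded displacements.

\begin{hypothesis}\label{hyp}
For each $t\in[0,T]$, $\ \sup_k\|u^k(t)\|_{L^\infty(D)}<\infty$.
\end{hypothesis}

\begin{theorem}[\textbf{Limit evolution with bounded fracture energy}]\label{limit}
Under Hypothesis \ref{hyp}, a subsequence of $u^k$ converges in $C([0,T];L^2_0(D))$. For any such limit $u^0$ and every $t\in[0,T]$ we have $u^0(t)\in SBV(\R^2)$. In particular $u^0(t)$ has an approximate gradient almost everywhere and a countably rectifiable jump set. With $C$ as in Theorem \ref{balance},
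\[
\mu\int_D|\nabla u^0(t)|^2\,dx+\Gc\,\Hh(S_{u^0(t)})\le C .
\]
\end{theorem}

\begin{theorem}[\textbf{Energy inequality}]\label{energy}
The velocity $u^0_t$ has a weakly continuous representative $[0,T]\to L^2(D)$ with $u^0_t(0)=v_0$. For every $t\in[0,T]$,
\begin{multline*}
\frac\rho2\|u^0_t(t)\|^2+LEFM(u^0(t))-\int_Db(t)u^0(t)\,dx\\
\le\frac\rho2\|v_0\|^2+LEFM(u_0)-\int_Db(0)u_0\,dx-\int_0^t\!\int_Db_t\,u^0\,dx\,d\tau .
\end{multline*}
\end{theorem}

\subsection{Wave equation for the limit}

No assumption on the crack set is made in the next theorem.

\begin{theorem}[\textbf{Wave equation}]\label{wave}
The approximate gradient $\nabla u^0$ belongs to $L^\infty(0,T;L^2(D;\R^2))$, and
\[
\rho u^0_{tt}=2\mu\,\mathrm{div}(\nabla u^0)+b
\]
in the sense of distributions on $(0,T)\times D$.
\end{theorem}

Theorems \ref{limit}--\ref{wave} make up the main result of \cite{Lipton14}. A truncation shows in addition that Hypothesis \ref{hyp} can be dropped. Recall that $u\in GSBV$ if every truncation $u^M=(u\wedge M)\vee(-M)$ is locally in $SBV$.

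\begin{theorem}[\textbf{Unbounded displacements}]\label{unbounded}
Without Hypothesis \ref{hyp}, Theorems \ref{limit}--\ref{wave} remain true with convergence in $C([0,T];L^p(D))$ for all $1\le p<2$, and with $GSBV$ in place of $SBV$.
\end{theorem}

\begin{remark}\label{rem:constant}
The arXiv version of \cite{Lipton14} prints $2\pi$ in place of $4$ in the formula for $\Gc$. Its proof requires $PD^\epsilon(u)\to LEFM(u)$ for fixed $u$. By Lemma \ref{upper} and Proposition \ref{main} this forces the factor $\int_0^{2\pi}|\cos\alpha|\,d\alpha=4$, so we have corrected the value. Theorem \ref{limit} holds for either value after a change of $C$, and Theorem \ref{wave} does not involve $\Gc$. The energy inequality is asserted only for the corrected value.
\end{remark}

\section{Mathematical analysis}\label{sec:proofs}

We prove the energy bound in section \ref{sec:bounds} and compactness in section \ref{sec:compact}. The central step is in section \ref{sec:chain}, and it is applied to the evolutions in section \ref{sec:pass}. Besides the decomposition of $Du$, we use two textbook facts about a single function $u\in BV(\R^2)$.

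\medskip\noindent\emph{Chain rule} \cite[Theorem 3.96]{AFP}. If $\phi:\R\to\mathbb C$ is Lipschitz and $C^1$, then
\begin{equation}\label{volpert}
D\phi(u)=\phi'(u)\,(\nabla u\,dx+D^cu)+\big(\phi(u^+)-\phi(u^-)\big)\,\nu\,\Hh\lfloor S_u,
\end{equation}
where off $S_u$ the function $u$ is represented by its approximate limit.

\medskip\noindent\emph{Restriction to lines} \cite[Theorems 2.71, 3.107, 3.108]{AFP}. If $u\in SBV(\R^2)$ and $|e|=1$, then on almost every line $\ell$ parallel to $e$ the function $u$ is $SBV$, with approximate derivative $e\cdot\nabla u$ and jump set $\ell\cap S_u$. The integral of $\#(\ell\cap S_u)$ over these lines is $\int_{S_u}|e\cdot\nu|\,d\Hh$. This fact is needed only for the initial data.

\subsection{Bounds on kinetic and potential energy}\label{sec:bounds}

\begin{lemma}\label{upper}
If $u\in L^2_0(D)\cap SBV(\R^2)$, then $PD^\epsilon(u)\le LEFM(u)$.
\end{lemma}

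\begin{proof}
Fix $\xi$. If the segment $[x,x+he]$ meets $S_u$, use $f\le f_\infty$. Otherwise, for almost every $x$, the difference $\eta$ is the integral of $e\cdot\nabla u$ along the segment, and we use $f(r)\le f'(0)r$ and the Cauchy--Schwarz inequality. In both cases
\[
f(r)\le f'(0)\int_0^h|e\cdot\nabla u(x+se)|^2\,ds+f_\infty\,\#\big([x,x+he]\cap S_u\big).
\]
Integration in $x$ gives
\[
\int\frac{f(r)}h\,dx\le f'(0)\int|e\cdot\nabla u|^2\,dx+f_\infty\int_{S_u}|e\cdot\nu|\,d\Hh .
\]
Now integrate against $m$ and use \eqref{moments}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{balance}]
The map $\partial^\epsilon:L^2_0(D)\to L^2(dx\,dm)$ is bounded, since $\int h^{-2}dm<\infty$. The function $s\mapsto f(hs^2)/h$ has a continuous derivative bounded by $2f'(0)|s|$. Hence $PD^\epsilon$ is $C^1$ on $L^2_0(D)$, and its derivative is the second term of \eqref{motion}. The choice $\varphi=u^\epsilon_t$ gives
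\[
\frac{d}{dt}\mathcal E^\epsilon=\int_Db\,u^\epsilon_t\,dx\le\mathcal E^\epsilon+\frac{1}{2\rho}\|b\|^2 .
\]
The theorem follows from Lemma \ref{upper} and Gronwall's inequality.
\end{proof}

\subsection{Compactness}\label{sec:compact}

In this section and the next, time is frozen. We consider $w_k\in L^2_0(D)$ with
\begin{equation}\label{bounded}
\|w_k\|_{L^\infty}+PD^{\epsilon_k}(w_k)\le K\quad\text{for all }k,
\end{equation}
and $C$ denotes constants independent of $k$.

\begin{lemma}\label{compact}
The sequence $w_k$ is relatively compact in $L^2_0(D)$, and its limit points lie in $BV(\R^2)$.
\end{lemma}

\begin{proof}
The function $\omega_k(z)=\int|w_k(x+z)-w_k(x)|\,dx$ is continuous and subadditive. Put $j(\xi)=J(|\xi|)$. If $r\le1$, then $|\eta|=\sqrt{hr}\le h+r\le\epsilon_k+f(r)/f(1)$ by concavity. If $r>1$, then $|\eta|\le2K\le2Kf(r)/f(1)$. Since $\eta=0$ for $x$ outside a fixed bounded set, \eqref{PD} gives
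\[
\int\omega_k(\epsilon_k\xi)\,j(\xi)\,d\xi\le C\epsilon_k .
\]
Because $j$ is even and translation is continuous in $L^1$, there is $a>0$ such that the weight $\min\{j(\xi),j(\zeta-\xi)\}$ has integral at least $\frac12\int j$ whenever $|\zeta|\le a$. Integrating
\[
\omega_k(\epsilon_k\zeta)\le\omega_k(\epsilon_k\xi)+\omega_k(\epsilon_k(\zeta-\xi))
\]
against this weight shows that $\omega_k(z)\le C\epsilon_k$ for $|z|\le a\epsilon_k$. By subadditivity,
\[
\omega_k(z)\le C(|z|+\epsilon_k)\quad\text{for all }z\in\R^2 .
\]
Since $\epsilon_k\to0$ and each $\omega_k$ is continuous, $\sup_k\omega_k(z)\to0$ as $z\to0$. The Kolmogorov--Riesz theorem gives compactness in $L^1$, and hence in $L^2$ by \eqref{bounded}. A limit point $w$ satisfies $\|w(\cdot+z)-w\|_{L^1}\le C|z|$, so it is in $BV$.
\end{proof}

\subsection{A chain rule for bonds and its limit}\label{sec:chain}

Set $\gamma(r)=f(r)-rf'(r)$. Concavity gives $\gamma\ge0$ and $0\le rf'(r)\le2\big(f(r)-f(r/2)\big)$, so
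\begin{equation}\label{infty}
r\theta(r)\to0\quad\text{and}\quad\gamma(r)\to f_\infty\qquad\text{as }r\to\infty .
\end{equation}
Since $\theta\ge\theta^2$, the energy of a bond controls an elastic part and a fracture part:
\begin{equation}\label{split}
\frac{f(r)}h=f'(0)\,\theta(r)\,|\partial^\epsilon u|^2+\frac{\gamma(r)}h\ \ge\ f'(0)\,|g^\epsilon[u]|^2+\frac{\gamma(r)}h .
\end{equation}
The fracture part in turn controls the failure of the chain rule.

\begin{lemma}[\textbf{Chain rule for a bond}]\label{bond}
Let $n,\delta>0$. For all sufficiently small $h>0$ and all $\eta\in\R$, with $r=\eta^2/h$,
\[
\big|\exp(in\eta)-1-in\,\theta(r)\,\eta\big|\le\frac{2}{f_\infty}\gamma(r)+\delta f(r).
\]
\end{lemma}

\begin{proof}
For $r\ge1\ge h$ we have $|\eta|=\sqrt{hr}\le r$, so the left side is at most $2+nr\theta(r)$. By \eqref{infty} this tends to $2$ as $r\to\infty$, while the right side tends to $2+\delta f_\infty$. Thus the inequality holds for $r\ge R$, with $R$ independent of $h\le1$.

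For $r\le R$ we have $1-\theta(r)\le Lr$, where $L$ is the Lipschitz constant of $\theta$ on $[0,R]$. By Taylor's formula the left side is at most
\[
n^2\eta^2+n\big(1-\theta(r)\big)|\eta|\le\big(n^2h+nL\sqrt{hR}\,\big)\,r .
\]
Concavity gives $r\le Rf(r)/f(R)$, so this is at most $\delta f(r)$ for small $h$.
\end{proof}

\begin{proposition}\label{main}
Suppose that \eqref{bounded} holds and $w_k\to w$ in $L^2$. Then
\begin{enumerate}
\item[(i)] $w\in SBV(\R^2)$;
\item[(ii)] $g_k:=g^{\epsilon_k}[w_k]\rightharpoonup e\cdot\nabla w$ weakly in $L^2(dx\,dm)$;
\item[(iii)] $LEFM(w)\le\liminf_kPD^{\epsilon_k}(w_k)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Lemma \ref{compact} gives $w\in BV(\R^2)$. Let $r_k,h_k$ be the bond variables of $w_k$, and define the measures $\lambda_k=h_k^{-1}\gamma(r_k)\,dx\,dm$ on $\R^4$. By \eqref{split}, the functions $g_k$ are bounded in $L^2(dx\,dm)$ and the measures $\lambda_k$ have bounded mass. It suffices to prove the assertions along some subsequence of any given subsequence. We may therefore assume that $g_k\rightharpoonup g$ and $\lambda_k\overset{*}{\rightharpoonup}\lambda$. Then \eqref{split} gives
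\begin{equation}\label{lsc}
f'(0)\iint g^2\,dx\,dm+\lambda(\R^4)\le\liminf_kPD^{\epsilon_k}(w_k).
\end{equation}

Fix $n>0$ and put $\phi(s)=\exp(ins)$. Given $\delta>0$, Lemma \ref{bond} shows that for large $k$ every bond satisfies
\begin{equation}\label{discrete}
\big|\partial^{\epsilon_k}\phi(w_k)-\phi'(w_k)\,g_k\big|\le\frac2{f_\infty}\frac{\gamma(r_k)}{h_k}+\delta\,\frac{f(r_k)}{h_k}.
\end{equation}
We test with $\psi\in C^1_c(\R^4;\mathbb C)$. Moving the difference quotient onto $\psi$ gives
\begin{align*}
\iint\psi\,\partial^{\epsilon_k}\phi(w_k)\,dx\,dm
&=\iint\frac{\psi(x-\epsilon_k\xi,\xi)-\psi(x,\xi)}{h_k}\,\phi(w_k)\,dx\,dm\\
&\longrightarrow-\iint(e\cdot\nabla_x\psi)\,\phi(w)\,dx\,dm .
\end{align*}
Also $\iint\psi\,\phi'(w_k)g_k\,dx\,dm\to\iint\psi\,\phi'(w)g\,dx\,dm$, because $\psi\phi'(w_k)$ converges strongly in $L^2(dx\,dm)$. The last term of \eqref{discrete} has integral at most $\delta K$, and $\delta$ is arbitrary. Hence, as measures on $\R^4$,
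\[
\big|\,e\cdot D\phi(w)\,dm-\phi'(w)\,g\,dx\,dm\,\big|\le\frac2{f_\infty}\lambda .
\]
Insert the chain rule \eqref{volpert}. Its three parts are mutually singular and $|\phi'|=n$, so
\begin{multline}\label{key}
n\,|e\cdot\nabla w-g|\,dx\,dm+n\,|e\cdot D^cw|\,dm\\
+\big|\exp(inw^+)-\exp(inw^-)\big|\,|e\cdot\nu|\,d\Hh\lfloor S_w\,dm\ \le\ \frac2{f_\infty}\lambda .
\end{multline}

The right side is a finite measure that does not depend on $n$. Letting $n\to\infty$ in the first term gives $g=e\cdot\nabla w$, which is (ii). By \eqref{moments} the second term has mass $n\,(\Gc/f_\infty)\,|D^cw|(\R^2)$. Thus $D^cw=0$, which is (i).

For the third term, note that $\sup_{n\in\mathbb Q_+}|\exp(inw^+)-\exp(inw^-)|=2$ wherever $w^+\neq w^-$. Given $0<\kappa<1$, we can therefore partition $\Hh$-almost all of $S_w$ into Borel sets $A_n$, $n\in\mathbb Q_+$, such that this modulus exceeds $2\kappa$ on $A_n$. Then \eqref{key} and \eqref{moments} give $\kappa\,\Gc\Hh(A_n)\le\lambda(A_n\times\R^2)$. Sum over $n$ and let $\kappa\to1$ to get
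\[
\Gc\,\Hh(S_w)\le\lambda(\R^4).
\]
Finally $f'(0)\iint g^2\,dx\,dm=\mu\int|\nabla w|^2dx$ by (ii) and \eqref{moments}. Now \eqref{lsc} gives (iii).
\end{proof}

\subsection{Passage to the limit in the evolution}\label{sec:pass}

\begin{proof}[Proof of Theorem \ref{limit}]
By Theorem \ref{balance} the maps $t\mapsto u^k(t)\in L^2_0(D)$ are Lipschitz, uniformly in $k$. For each $t$ the sequence $w_k=u^k(t)$ satisfies \eqref{bounded}, so it is relatively compact by Lemma \ref{compact}. The Arzel\`a--Ascoli theorem gives a convergent subsequence. The remaining assertions are Proposition \ref{main}\,(i) and (iii) at each time.
\end{proof}

\begin{proof}[Proof of Theorem \ref{wave}]
We work along the subsequence converging to $u^0$. By \eqref{split} and Theorem \ref{balance}, the effective strains $g^{\epsilon_k}[u^k(t)]$ are bounded in $L^2(dx\,dm)$ uniformly in $k$ and $t$. By Proposition \ref{main}\,(ii) they converge weakly to $e\cdot\nabla u^0(t)$ for every $t$. In particular $t\mapsto\nabla u^0(t)$ is bounded and weakly measurable in the separable space $L^2$, hence measurable.

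Take $\varphi\in C^\infty_c(D)$, so that $\partial^{\epsilon_k}\varphi\to e\cdot\nabla\varphi$ in $L^2(dx\,dm)$, and integrate \eqref{motion} over $(0,t)$. Dominated convergence and the polarized form of the first identity in \eqref{moments} give
\begin{equation}\label{momentum}
\lim_k\rho\int_Du^k_t(t)\,\varphi\,dx=\rho\int_Dv_0\varphi\,dx+\int_0^t\!\int_D\big(b\varphi-2\mu\nabla u^0\cdot\nabla\varphi\big)\,dx\,d\tau .
\end{equation}
The velocities are uniformly bounded in $L^2(D)$. So \eqref{momentum} shows that $u^k_t(t)\rightharpoonup v(t)$ for every $t$, where $v$ is bounded and weakly continuous and $v(0)=v_0$. Passing to the limit in $u^k(t)=u_0+\int_0^tu^k_t\,d\tau$ gives $v=u^0_t$. Thus \eqref{momentum} is the wave equation integrated once in time.
\end{proof}

\begin{proof}[Proof of Theorem \ref{energy}]
The assertion about $u^0_t$ was just proved. Integrating by parts in \eqref{bal} gives the stated inequality with $u^k$ in place of $u^0$ and $PD^{\epsilon_k}(u^k(t))$ in place of $LEFM(u^0(t))$. The terms containing $b$ converge. The kinetic energy is lower semicontinuous because $u^k_t(t)\rightharpoonup u^0_t(t)$, and Proposition \ref{main}\,(iii) applies to the potential energy.
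\end{proof}

\begin{remark}\label{rem:boundary}
The force displayed in \cite{Lipton14} is the one in \eqref{motion}. The energy there is integrated over $x\in D$ only, which halves the weight of the bonds crossing $\partial D$. Our proofs also cover the dynamics generated by that energy. It equals $\frac12(PD^\epsilon+PD^\epsilon_D)$, where $PD^\epsilon_D$ retains the bonds with both ends in $D$. Lemma \ref{upper} holds for $PD^\epsilon_D$ with $S_u\cap D$ in place of $S_u$, because $D$ is convex. So does Proposition \ref{main}\,(iii): restrict \eqref{lsc} and \eqref{key} to $x$ in an open set $D'\Subset D$ and let $D'$ increase to $D$. For $\varphi\in C_c^\infty(D)$ and small $\epsilon$, equation \eqref{motion} is unchanged. The theorems follow, with $S_u\cap\partial D$ counted at half weight.

In either convention the boundary cracks may be omitted from Theorem \ref{limit}, and from Theorem \ref{energy} when $u_0$ has zero trace. They cannot be omitted from Lemma \ref{upper}, as the indicator function of $D$ shows.
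\end{remark}

\subsection{Proof of Theorem \ref{unbounded}}

Theorem \ref{balance} bounds $u^k(t)$ in $L^2$ uniformly in $k$ and $t$. We therefore extend Lemma \ref{compact} and Proposition \ref{main} to sequences with $\|w_k\|+PD^{\epsilon_k}(w_k)\le K$.

Truncation does not increase $PD^{\epsilon_k}$, and $\|w_k-w_k^M\|_{L^1}\le C/M$. Lemma \ref{compact}, applied to the truncations, shows that $w_k$ is relatively compact in $L^1$, and hence in $L^p$ for $p<2$. If $w_k\to w$ in $L^1$, then Proposition \ref{main} applies to $w_k^M\to w^M$, so $w\in GSBV$. We have $\nabla w^M=\chi_{\{|w|<M\}}\nabla w$, and $S_{w^M}$ increases to $S_w$ \cite[Theorem 4.34]{AFP}. Letting $M\to\infty$ gives (iii).

The functions $g^{\epsilon_k}[w_k]$ and $g^{\epsilon_k}[w_k^M]$ are bounded in $L^2(dx\,dm)$ by \eqref{split}. They agree unless $|w_k|>M$ at an end of the bond, which happens on a set of measure at most $C/M^2$. So they differ by at most $C/M$ in $L^1(dx\,dm)$. Testing with bounded functions, and letting $k\to\infty$ and then $M\to\infty$, gives (ii).

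The proofs in section \ref{sec:pass} now apply, with $L^p$ in the Arzel\`a--Ascoli theorem. The terms containing $b$ still converge, since $u^k(t)$ is uniformly bounded in $L^2$ and converges weakly there for every $t$. \qed

\end{document}
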